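\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Moduli of continuity for $\La$-Fleming-Viot processes]
{Exact moduli of continuity and a compact support criterion for general $\La$-Fleming-Viot processes}
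\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $\La$-Fleming-Viot process with underlying Brownian motion, where $\La$ is any finite measure without an atom at $1$, we prove that the ancestry process has a modulus of continuity if and only if $\int^\infty(q\psi(q))^{-1/2}dq<\infty$. Here $\psi$ is the branching mechanism associated with $\La$. When the integral converges, we find the exact global and local moduli with no further assumption on $\La$, and the support is compact at all positive times. When it diverges, the support is the whole space at all positive times. This can happen although the $\La$-coalescent comes down from infinity, which answers a question of Hughes and Zhou. We also compare hitting probabilities with those of superBrownian motion and, when the lower index of $\psi$ exceeds one, identify the Hausdorff dimensions of the support and the range.
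\end{abstract}
\maketitle

\section{Introduction}

The $\La$-Fleming-Viot process is a probability-measure-valued model of a neutral population whose genealogy is a coalescent with multiple collisions. When the individuals move as Brownian motions in $\RR^d$, two effects compete. Among infinitely many Brownian particles some travel arbitrarily far in a short time, but common ancestry forces the particles to share most of their paths. The modulus of continuity of the ancestral paths measures the outcome.

For superBrownian motion with binary branching the sharp modulus was found by Dawson et al.\ \cite{DIP}, and stable branching was treated by Dawson and Vinogradov \cite{DV}. For a general branching mechanism, Sheu \cite{Sheu94,Sheu97} gave an integral test for compactness of the support, and Duquesne and Le Gall \cite{DLG} computed Hausdorff dimensions. Recently Zhang and Zhou \cite{ZZ} obtained upper bounds on the speed of propagation for general mechanisms.

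Fleming-Viot processes lack the branching property, and since the work of Dawson and Hochberg \cite{DH} their supports have been studied mainly through particle systems. Using the lookdown construction of Donnelly and Kurtz \cite{DK}, Liu and Zhou \cite{LZ12} proved that the support at a fixed time is compact if the coalescent comes down from infinity sufficiently fast. In \cite[Theorem 4.1]{LZ15} they assumed that the expected time to reach $m$ blocks is $O(m^{-\alpha})$ for some $\alpha>0$. They showed that, for small $\ep$, no particle is then farther than $C\sqrt{\ep\log(1/\ep)}$ from its ancestor a time $\ep$ earlier.

The sharpest earlier result that we know of is also due to Liu and Zhou \cite{LZ22}. Suppose that $\La(dx)$ lies between two multiples of $x^{1-\beta}dx$ near $0$ for some $\beta\in(1,2)$, or that $\La(\{0\})>0$ and $\beta=2$. They proved that the best constant $C$ is $\sqrt{2\beta/(\beta-1)}$ globally and $\sqrt{2/(\beta-1)}$ at a fixed time. In the opposite direction, Birkner and Blath \cite{BB} observed that the support is not compact if the coalescent stays infinite. Hughes and Zhou \cite[Section 1.3]{HZ} recorded as open the question whether the support can be unbounded for a coalescent that comes down from infinity.

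In this paper we treat every $\La$ without an atom at $1$. Our first two results give the exact global and local moduli by a single formula, under Sheu's integral condition alone. In general these moduli are not of order $\sqrt{\ep\log(1/\ep)}$. They hold as limits, and the local modulus is a lower bound uniformly in time. The third result shows that the condition cannot be weakened: if it fails, the maximal dislocation is infinite over every time interval and the support is $\RR^d$ at every positive time. In particular, the question in \cite{HZ} has a positive answer. The fourth result compares hitting probabilities with those of superBrownian motion. It replaces the upper bounds of \cite{LZ12,LZ15} on the dimensions of the range and of the support at a fixed time by exact values.

Our main tool is an elementary inequality. It says that the log-Laplace equation of superBrownian motion governs the $\La$-Fleming-Viot process up to a factor that tends to one for small times. The small time link between $\La$-coalescents and branching processes is due to Bertoin and Le Gall \cite{BLG} and Berestycki et al.\ \cite{BBL10,BBL14}, and the inequality is a spatial form of that link. For the upper bounds we use Iscoe's method \cite{Iscoe} of occupation times and solutions that blow up at a boundary, here a boundary moving at constant speed. For travelling waves in the long time theory of superprocesses see Kyprianou et al.\ \cite{KLMR}. For the lower bounds we follow a shrinking subpopulation through infinitely many time scales.

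Sections \ref{s2} and \ref{s3} collect what we need about the coalescent and the lookdown construction. Section \ref{s4} states the theorems and their consequences, and Section \ref{s5} contains the proofs.

\section{The $\La$-coalescent}\label{s2}

\subsection{The coalescent and its branching mechanism}
Throughout, $\La$ is a nonzero finite measure on $[0,1]$ with $\La(\{1\})=0$, and $|\La|\equiv\La([0,1])$. In the $\La$-coalescent of Pitman \cite{Pitman} and Sagitov \cite{Sagitov}, any given $k$ out of $b$ blocks merge at rate $\int x^{k-2}(1-x)^{b-k}\La(dx)$. For all real $q$ put
\[
\psi(q)\equiv\int_{[0,1]}\frac{e^{-qx}-1+qx}{x^2}\La(dx)
=q^2\int_{[0,1]}\int_0^1(1-u)e^{-uqx}\,du\,\La(dx),
\]
the first integrand being $q^2/2$ at $x=0$. The function $\psi$ is smooth, nonnegative and convex. On $(0,\infty)$ we have $\psi'(q)\le|\La|q$, the function $\phi(q)\equiv\psi(q)/q$ is nondecreasing, and $\psi(q)/q^2$ is nonincreasing. We often work with $a(w)\equiv\phi(e^w)$, $w\in\RR$, which satisfies
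\begin{equation}\label{a}
0<a(w)\le|\La|e^w/2,\qquad a(w)\le a(w+M)\le e^Ma(w)\quad\text{for }M\ge0.
\end{equation}

\subsection{Coming down from infinity}
The coalescent started from infinitely many singletons \emph{comes down from infinity} if it has finitely many blocks at all positive times. By Schweinsberg \cite{Schw} and Bertoin and Le Gall \cite{BLG}, this happens if and only if
\begin{equation}\label{cdi}
\int_1^\infty\frac{dq}{\psi(q)}=\int_0^\infty\frac{dw}{a(w)}<\infty.
\end{equation}

\begin{example}\label{ex}
Let $\La(dx)=\kappa(\log(1/x))^{\kappa-1}dx$ with $\kappa>1$. The function $(e^{-y}-1+y)/y$ differs from $\one_{\{y>1\}}$ by $O(y\wedge y^{-1})$. Hence $\phi(q)\sim\int_{1/q}^1x^{-1}\La(dx)=(\log q)^\kappa$ as $q\to\infty$, and the coalescent comes down from infinity.
\end{example}

\section{The $\La$-Fleming-Viot process and its lookdown construction}\label{s3}

\subsection{The lookdown construction}
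A \emph{lookdown system} has one particle at each level $j=1,2,\ldots$, located at $X_j(t)\in\RR^d$. The initial locations are exchangeable and independent of the driving noise. There are two kinds of birth events. Each pair of levels takes part in an event of its own at rate $\La(\{0\})$. In addition, at each point $(t,x)$ of a Poisson process on $(0,\infty)\times(0,1)$ with intensity $dt\,x^{-2}\La(dx)$, each level takes part independently with probability $x$; we call $x$ the \emph{size} of this event. At an event, the particle at the lowest participating level places a copy of itself at every other participating level, and the old particles are pushed upwards in their original order. Between events the particles perform independent standard Brownian motions. The first $n$ levels evolve autonomously and are affected by finitely many events in bounded time. All paths $X_j$ are taken right continuous.

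We use the following facts from \cite{DK}; see also \cite{BB,BBMST}. Almost surely the weak limit
\[
X(t)\equiv\lim_{n\to\infty}\frac1n\sum_{j=1}^n\delta_{X_j(t)}
\]
exists for all $t\ge0$. It is a c\`adl\`ag Markov process without fixed discontinuities, the $\La$-Fleming-Viot process. Given $(X(u))_{u\le t}$, the locations $X_j(t)$ are i.i.d.\ with law $X(t)$. At an event of size $x$ we have $X(t)=(1-x)X(t-)+x\delta_y$, where $y$ is the location of the parent. For $f\in C_b^2(\RR^d)$ and $z=\ip\mu f$, the generator of $X$ maps $F(\ip\mu f)$ to
\begin{multline*}
\tfrac12F'(z)\ip\mu{\Delta f}+\tfrac12\La(\{0\})F''(z)\ip\mu{(f-z)^2}\\
+\int_{(0,1)}\ip\mu{F(z+x(f-z))-F(z)}\frac{\La(dx)}{x^2}.
\end{multline*}
Since $z$ stays in a compact interval, the martingale problem extends from polynomials $F$ to $F\in C^2$. It extends in the usual way to $f$ depending on time.

Write $\cL\equiv\partial_t+\frac12\Delta$ and $f_t\equiv f(t,\cdot)$. Let $f\in C_b^{1,2}([0,T]\times\RR^d)$ and $Z(t)=\ip{X(t)}{f_t}$. Taking $F(z)=e^{-z}$ and using $\ip\mu{f-z}=0$, we see that
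\begin{equation}\label{mart}
e^{-Z(t)}-\int_0^te^{-Z(s)}\ip{X(s)}{\psi(f_s-Z(s))-\cL f_s}\,ds
\end{equation}
is a martingale.

\subsection{Ancestry process}
For $r\le s$, let $L_j^s(r)$ be the level at time $r$ of the ancestor of the particle at level $j$ at time $s$. Its ancestral path $X_{j,s}(r)\equiv X_{L_j^s(r)}(r)$ is continuous in $r\in[0,s]$. For fixed $s$, grouping the levels by their ancestors at time $s-t$ gives a $\La$-coalescent in $t\in[0,s]$; see \cite{DK}. Given this coalescent, the paths have independent Brownian increments along its distinct branches. As in \cite{LZ15}, the \emph{maximal dislocation} is
\[
H(r,s)\equiv\sup_{j\ge1}|X_j(s)-X_{j,s}(r)|\in[0,\infty].
\]
It satisfies $H(r,s)\le H(r,t)+H(t,s)$ for $r\le t\le s$.

\begin{lemma}\label{supp}
Almost surely, for all $t\ge0$, $\supp X(t)$ is the closure of $\{X_j(t):j\ge1\}$.
\end{lemma}

\begin{proof}
The support lies in the closure by weak convergence, and the converse at $t=0$ follows from de Finetti's theorem. For an open ball $O$ and $r\ge0$ let $\sigma=\inf\{u\ge r:X(u)(O)=0\}$, a stopping time for the usual augmentation of the filtration of $X$. By right continuity, $X(\sigma)(O)=0$ on $\{\sigma<\infty\}$. Approximating $\sigma$ from above by discrete stopping times gives
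\[
\EE[f(X_i(\sigma));\sigma<\infty]=\EE[\ip{X(\sigma)}f;\sigma<\infty]
\]
for bounded continuous $f$. So almost surely no particle is in $O$ at time $\sigma$, simultaneously for all rational $r$ and all rational balls $O$.

Suppose that $X_j(t)\notin\supp X(t)$ for some $t>0$. Choose a rational ball $O$ containing $X_j(t)$ with $X(t)(O)=0$, and a rational $r<t$ with $X_{j,t}([r,t])\subseteq O$. Then $\sigma\in[r,t]$ and $X_{j,t}(\sigma)\in O$, a contradiction.
\end{proof}

\section{Moduli of continuity and support properties}\label{s4}

\subsection{Main results}
Let $\BB(A,\eta)$ be the closed $\eta$-neighborhood of a set or point $A$. Let $\cR(I)$ be the closure of $\bigcup_{t\in I}\supp X(t)$, and write $\dim$ for Hausdorff dimension. The dimension $d\ge1$ and the initial state are arbitrary. Constants $C$ may depend on $\La$ and may change from line to line.

\medskip
\noindent{\bf Condition S}: \qquad
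$\displaystyle\int_1^\infty\frac{dq}{\sqrt{q\psi(q)}}=\int_0^\infty\frac{dw}{\sqrt{a(w)}}<\infty.$
\medskip

Under Condition S define, for $\ga\in\RR$ and $0<\ep<1$,
\begin{equation}\label{h}
h_\ga(\ep)\equiv\inf_{c>0}\left\{c\ep+\int_{\ep^\ga}^\infty\frac{dq}{cq+\sqrt{c^2q^2+2q\psi(q)}}\right\}.
\end{equation}
The choice $c=\ep^{-1/2}$ shows that $h_\ga(\ep)\to0$ as $\ep\downarrow0$.

\begin{theorem}\label{global}
Under Condition S and for any $T>0$, we have $\PP$-a.s.
\[
\lim_{\ep\downarrow0}\ \sup_{0\le t\le T}\frac{H(t,t+\ep)}{h_1(\ep)}=1.
\]
\end{theorem}

\begin{theorem}\label{local}
Under Condition S and for any fixed $s\ge0$ and $T>0$, we have $\PP$-a.s.
\[
\lim_{\ep\downarrow0}\frac{H(s,s+\ep)}{h_0(\ep)}
=\lim_{\ep\downarrow0}\frac{H(T-\ep,T)}{h_0(\ep)}
=\lim_{\ep\downarrow0}\ \inf_{0\le t\le T}\frac{H(t,t+\ep)}{h_0(\ep)}=1.
\]
\end{theorem}

\begin{theorem}\label{dich}
{\rm(i)} If Condition S holds, then $\PP$-a.s.\ $\cR([s,T])$ is compact for all $0<s\le T$. The value $s=0$ is allowed if $\supp X(0)$ is compact.

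{\rm(ii)} If Condition S fails, then $\PP$-a.s.\ $H(r,s)=\infty$ for all $0\le r<s$ and $\supp X(t)=\RR^d$ for all $t>0$.
\end{theorem}

The next theorem does not require Condition S.

\begin{theorem}\label{hit}
Let $X(0)=\mu$ be deterministic. Let $\widetilde X$ be superBrownian motion with branching mechanism $\psi$ started from $\mu$, and denote its range by $\widetilde\cR$. For any $I=[s,T]$ with $0\le s\le T$ and any $\sigma$-compact $A\subseteq\RR^d$,
\[
e^{-|\La|T}\PP(\widetilde\cR(I)\cap A\ne\emptyset)\le\PP(\cR(I)\cap A\ne\emptyset)\le e^{|\La|T}\PP(\widetilde\cR(I)\cap A\ne\emptyset).
\]
\end{theorem}

\subsection{The integral condition}
Since $q\psi(q)/3\le\int_0^q\psi(u)du\le q\psi(q)/2$, Condition S is equivalent to Sheu's condition $\int^\infty(\int_0^q\psi(u)du)^{-1/2}dq<\infty$. It implies \eqref{cdi} because $a$ is nondecreasing. The converse is false, and the first part of the next proposition answers the question in \cite{HZ}.

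\begin{proposition}\label{log}
Let $\La$ be as in Example \ref{ex}. If $1<\kappa\le2$, the coalescent comes down from infinity and yet $\PP$-a.s.\ $\supp X(t)=\RR^d$ for all $t>0$. If $\kappa>2$, Condition S holds and $h_0(\ep)\sim h_1(\ep)\sim C_\kappa\ep^{(\kappa-2)/(2\kappa-2)}$, where
\[
C_\kappa=\frac{2\kappa-2}{\kappa-2}\left(\frac{\kappa-2}{2^{1/\kappa}\kappa}\int_0^\infty\frac{dy}{1+\sqrt{1+y^\kappa}}\right)^{\kappa/(2\kappa-2)}.
\]
\end{proposition}

\subsection{Some corollaries and propositions}
Lemma \ref{supp} transfers Theorems \ref{global} and \ref{local} directly to the support.

\begin{corollary}
Suppose that Condition S holds and let $\delta,T>0$. Then $\PP$-a.s., for all sufficiently small $\ep$,
\[
\supp X(t+\ep)\subseteq\BB\big(\supp X(t),(1+\delta)h_1(\ep)\big)\quad\text{for all }t\in[0,T].
\]
At a fixed $t$ the same holds with $h_0$ in place of $h_1$. If $X(0)=\delta_0$, then $\PP$-a.s.\ $\sup\{|x|:x\in\supp X(\ep)\}\sim h_0(\ep)$ as $\ep\downarrow0$.
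\end{corollary}

Let $\underline\beta$ and $\overline\beta$ be the lower and upper limits of $\log\psi(q)/\log q$ as $q\to\infty$. Both lie in $[1,2]$. The next proposition determines exactly when the conclusion of \cite[Theorem 4.1]{LZ15} holds. It also recovers the constants of \cite{LZ22} under a weaker hypothesis.

\begin{proposition}\label{index}
Let $T>0$. There is a constant $C$ such that $\PP$-a.s.
\begin{equation}\label{old}
\limsup_{\ep\downarrow0}\sup_{0\le t\le T}\frac{H(t,t+\ep)}{\sqrt{\ep\log(1/\ep)}}\le C
\end{equation}
if and only if $\underline\beta>1$, and then one can take $C=\sqrt{2\underline\beta/(\underline\beta-1)}$. If $\underline\beta=\overline\beta=\beta>1$, then
\[
h_\ga(\ep)\sim\sqrt{2\Big(\ga+\frac1{\beta-1}\Big)\ep\log(1/\ep)},\qquad\ga=0,1.
\]
\end{proposition}

In particular $\underline\beta>1$ for all the processes considered in \cite{LZ15}, so the following applies to them.

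\begin{corollary}\label{dim}
Suppose that $\underline\beta>1$. For any fixed $0<s<T$, we have $\PP$-a.s.
\[
\dim\supp X(T)=d\wedge\frac2{\overline\beta-1},\qquad
\dim\cR([s,T])=d\wedge\Big(2+\frac2{\overline\beta-1}\Big).
\]
\end{corollary}

\section{Proofs of Theorems \ref{global}--\ref{hit}, Propositions \ref{log} and \ref{index} and Corollary \ref{dim}}\label{s5}

\subsection{An estimate on Laplace functionals}
For superBrownian motion the analogue of \eqref{mart} has $\psi(f)$ in place of $\psi(f-Z)$. We first control the difference.

\begin{lemma}\label{ineq}
For all $q,z\ge0$,
\[
\psi(q)-|\La|qz\le\psi(q-z)\le\psi(q)+\psi(-z).
\]
Consequently, if $\mu$ is a probability measure, $f\ge0$ is bounded and $z=\ip\mu f$, then
\[
|\ip\mu{\psi(f-z)-\psi(f)}|\le|\La|(e^z-1).
\]
\end{lemma}

\begin{proof}
The lower bound follows from convexity and $\psi'(q)\le|\La|q$. With $k(y)=e^{-y}-1+y$ we have
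\[
k(u-v)-k(u)-k(-v)=(e^{-u}-1)(e^v-1)\le0,\qquad u,v\ge0.
\]
Take $u=qx$ and $v=zx$, divide by $x^2$ and integrate against $\La$ to get the upper bound; the point $x=0$ is covered by continuity. The function $k(-zx)/x^2$ is nondecreasing in $x$, so $\psi(-z)\le|\La|(e^z-1)$. Since also $z^2\le e^z-1$, the last assertion follows.
\end{proof}

\begin{lemma}\label{laplace}
Let $f\in C_b^{1,2}([0,T]\times\RR^d)$ be nonnegative, and let $g$ be a bounded nonnegative Borel function on $[0,T]\times\RR^d$. Put
\[
y(t)\equiv\EE\Big[1-\exp\Big(-\ip{X(t)}{f_t}-\int_0^t\ip{X(s)}{g_s}ds\Big)\Big].
\]
If $\cL f+g\le\psi(f)$, then $y(T)\le e^{|\La|T}y(0)$. If $\cL f+g\ge\psi(f)$, then $y(T)\ge e^{-|\La|T}y(0)$.
\end{lemma}

\begin{proof}
Write $Z(t)=\ip{X(t)}{f_t}$ and $G(t)=\int_0^t\ip{X(s)}{g_s}ds$. By \eqref{mart} and integration by parts, $y$ is absolutely continuous with
\[
y'(t)=\EE\big[e^{-G(t)-Z(t)}\ip{X(t)}{\cL f_t+g_t-\psi(f_t-Z(t))}\big].
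\]
By Lemma \ref{ineq}, replacing $\psi(f_t-Z(t))$ with $\psi(f_t)$ changes the right hand side by at most
\[
|\La|\,\EE\big[e^{-G(t)}(1-e^{-Z(t)})\big]\le|\La|y(t).
\]
Hence $y'\le|\La|y$ in the first case and $y'\ge-|\La|y$ in the second.
\end{proof}

\subsection{Estimates on the modulus functions}
From now on $\ell\equiv\log(1/\ep)$. For $c>0$ and $w\in\RR$ put
\begin{gather*}
F_c(w)\equiv c+\sqrt{c^2+2a(w)},\qquad D_c(w)\equiv\int_w^\infty\frac{du}{F_c(u)},\\
Q_c\equiv F_c(F_c-c)=\tfrac12F_c^2+a.
\end{gather*}
The functions $F_c$ and $Q_c$ are nondecreasing, $F_c\ge2c$, and $2c^2\le Q_c\le2c^2+4a$. Substituting $q=e^w$ in \eqref{h} gives
\[
h_\ga(\ep)=\inf_{c>0}\{c\ep+D_c(-\ga\ell)\}.
\]

\begin{lemma}\label{hlem}
Suppose that Condition S holds. For all small $\ep$ and all $\ga\in[-1/2,2]$, the infimum is attained at some $c=c_\ga(\ep)$, and
\begin{gather}
\int_{-\ga\ell}^\infty\frac{dw}{Q_c(w)}=\ep,\qquad
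\int_{-\ga\ell}^\infty\frac{dw}{F_c(w)-c}=h_\ga(\ep),\label{h1}\\
\sqrt{\frac{\ell}{5\ep}}\le c\le\frac1\ep,\qquad
h_\ga(\ep)\ge c\ep\ge\sqrt{\frac{\ep\ell}5}\ge\frac\ell{5c},\label{h2}\\
h_\ga(\ep)\le h_{\ga+\delta}(\ep)\le h_\ga(\ep)+\frac{\delta\ell}{2c}\le(1+3\delta)h_\ga(\ep)\quad\text{for }\delta>0.\label{h3}
\end{gather}
Moreover, $h_\ga(\ep)/\ep$ is nonincreasing in $\ep$ when $\ga\ge0$.
\end{lemma}

\begin{proof}
The derivative of $c\ep+D_c(-\ga\ell)$ in $c$ is $\ep-\int_{-\ga\ell}^\infty dw/Q_c$. The integral is continuous in $c$ and decreases to $0$ as $c\to\infty$. By \eqref{a}, its limit as $c\downarrow0$ is $\int_{-\ga\ell}^\infty dw/(2a)\ge\sqrt\ep/|\La|>\ep$. So the minimum is attained and the first identity in \eqref{h1} holds. The second follows from $1/(F_c-c)=c/Q_c+1/F_c$.

On $[\ell/2,\ell]$ we have $Q_c\le2c^2+2|\La|/\ep$. Thus \eqref{h1} gives $c^2\ep\ge\ell/4-|\La|\ge\ell/5$. If $c>1/\ep$, then $Q_c\ge cF_c$ and \eqref{h1} give
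\[
1<c\ep\le D_c(-\ga\ell)\le\ep\ell+D_{1/\ep}(0),
\]
which is false for small $\ep$. This proves \eqref{h2}. Next, \eqref{h3} follows from $F_c\ge2c$ and \eqref{h2}. The last assertion is immediate from \eqref{h}.
\end{proof}

\subsection{Upper bounds for the ancestry process}
In this subsection we assume Condition S.

\begin{lemma}\label{barrier}
Let $d=1$ and $X(0)=\delta_0$. For any $c>0$ and $w\in\RR$,
\[
\PP\Big(X_j(s)>cs+D_c(w)+\frac1{2c}\ \text{ for some $j$ and some }s<1\Big)\le e^{|\La|+w}.
\]
\end{lemma}

\begin{proof}
We build a supersolution that travels at speed $c$. Write $F=F_c$ and put
\[
\Phi(u)=\int_0^\infty e^{-y}F(u-y)\,dy,\qquad b(u)=\int_u^\infty\frac{dv}{\Phi(v)}.
\]
Then $2c\le\Phi\le F$ and $\Phi+\Phi'=F$. By Jensen's inequality,
\[
b(u)\le\int_0^\infty e^{-y}D_c(u-y)\,dy\le D_c(u)+\frac1{2c}.
\]
Thus $b$ is a decreasing $C^2$ bijection from $\RR$ onto $(0,\infty)$. For $x<b(w)$ define $W(x)$ by $b(W(x))=b(w)-x$ and let $U(x)=e^{W(x)}$. Then $U(0)=e^w$ and $U(x)\to\infty$ as $x\uparrow b(w)$. Set $U=\infty$ on $[b(w),\infty)$.

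On $(-\infty,b(w))$ we have $W'=\Phi(W)$, so $U'=\Phi(W)U$ and $U''=\Phi(W)F(W)U$. As $F/2-c=a/F$, this gives
\[
\tfrac12U''-cU'=\frac{\Phi(W)}{F(W)}a(W)U\le\psi(U).
\]

To truncate $U$, let $K>0$ and $\chi(u)=\frac K3[1-(1-u/K)_+^3]$ for $u\in[0,\infty]$. The function $\chi$ is $C^2$, nondecreasing and concave, and it is constant on $[K,\infty]$. It satisfies $\chi(u)\le u$ and $\chi'(u)=(1-u/K)_+^2\le(\chi(u)/u)^2$. Because $\psi(q)/q^2$ is nonincreasing, $\chi'(u)\psi(u)\le\psi(\chi(u))$.

The function $f(s,x)=\chi(U(x-cs))$ belongs to $C_b^{1,2}$. Where $x-cs<b(w)$ we have $\cL f\le\chi'(U)\psi(U)\le\psi(f)$. Elsewhere $f=K/3$ and $\cL f=0$. Hence $\cL f+g\le\psi(f)$ for $g(s,x)=\psi(K/3)\one_{\{x>cs+b(w)\}}$, and $f(0,0)\le e^w$. Apply Lemma \ref{laplace} with $T=1$ and let $K\to\infty$ to obtain
\[
\PP\Big(\int_0^1X(s)\big((cs+b(w),\infty)\big)\,ds>0\Big)\le e^{|\La|+w}.
\]
If the integral vanishes, right continuity shows that the integrand vanishes for every $s<1$. Lemma \ref{supp} completes the proof.
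\end{proof}

Put $H^*(r,\ep)\equiv\sup\{H(u,s):r\le u\le s\le r+\ep\}$.

\begin{lemma}\label{osc}
Let $\delta\in(0,1)$ and $\ga\in[0,2]$. For all small $\ep$ and all $r\ge0$,
\[
\PP\big(H^*(r,\ep)>(1+\delta)^2h_\ga(\ep)\big)\le C(d,\delta)\ep^\ga.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $v$. For $s\ge r$ put
\[
\xi_j(s)=v\cdot(X_j(s)-X_{j,s}(r)),\qquad
\zeta_j(s)=\max_{r\le u\le s}v\cdot(X_j(s)-X_{j,s}(u)).
\]
Then $(\xi_j)$ is a lookdown system in $\RR$ started from the origin at time $r$. The values $\zeta_j$ are inherited at birth events, and by L\'evy's theorem they move between events as independent reflecting Brownian motions. The same is true of the values $|\xi_j|$. Hence $(\zeta_j)_{j\le n}$ and $(|\xi_j|)_{j\le n}$ have the same law as processes for every $n$.

Take $w=-\ga\ell$ and $c=c_\ga(\ep)$. By \eqref{h2}, $c\ep+D_c(w)+1/(2c)\le(1+\delta)h_\ga(\ep)$ for small $\ep$. Lemma \ref{barrier}, applied to $(\xi_j)$ and to $(-\xi_j)$, gives
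\[
\PP\Big(\sup_j\sup_{r\le s\le r+\ep}\zeta_j(s)>(1+\delta)h_\ga(\ep)\Big)\le2e^{|\La|}\ep^\ga.
\]
Now sum over a finite set of unit vectors $v$ such that $|x|\le(1+\delta)\max_vv\cdot x$ for all $x\in\RR^d$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{global} and \ref{local}: upper bounds}]
Fix $\delta\in(0,1)$ and let $\ep_n=(1+\delta)^{-n}$. Apply Lemma \ref{osc} with $\ga=1+\delta$ at the $O(1/\ep_n)$ points $r\in(\ep_n-\ep_{n+1})\ZZ\cap[0,T]$. By the Borel-Cantelli lemma, almost surely $H^*(r,\ep_n)\le(1+\delta)^2h_{1+\delta}(\ep_n)$ for all these $r$ once $n$ is large. If $\ep_{n+2}<\ep\le\ep_{n+1}$ and $t\le T$, then $[t,t+\ep]$ lies in one of the intervals $[r,r+\ep_n]$. By Lemma \ref{hlem},
\[
H(t,t+\ep)\le(1+\delta)^2(1+3\delta)h_1(\ep_n)\le(1+\delta)^4(1+3\delta)h_1(\ep).
\]
Next apply Lemma \ref{osc} with $\ga=\delta$ at $r=s$ and $r=T-\ep_n$. In the same way, almost surely for large $n$ and $\ep_{n+1}<\ep\le\ep_n$,
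\[
H(s,s+\ep)\vee H(T-\ep,T)\le(1+\delta)^3(1+3\delta)h_0(\ep).
\]
This also bounds the infimum in Theorem \ref{local}. Let $\delta\downarrow0$ along a sequence.
\end{proof}

\subsection{Survival of small subpopulations}
Condition S is not assumed in this subsection. Call a birth event \emph{large} if its size exceeds $1/12$, and let $J(r,s)$ be the product of $1-x$ over the sizes $x$ of the large events in $(r,s]$. There are finitely many of them and $\La(\{1\})=0$, so $J(r,s)>0$. Write $(P_t)$ for the Brownian semigroup.

\begin{lemma}\label{step}
Let $A\subseteq\RR^d$ be closed, $\theta>0$ and $0<\tau\le1/2$. For $0\le s\le\tau$ put
\[
f_s=\theta e^{-(\tau-s)\phi(\theta)}P_{\tau-s}\one_A,\qquad V(s)=J(s,\tau)\ip{X(s)}{f_s}.
\]
Then, with $C$ depending only on $|\La|$,
\begin{gather}
\EE\big[1-e^{-\theta X(\tau)(A)}\big]\ge e^{-|\La|\tau}\,\EE\big[1-e^{-\ip{X(0)}{f_0}}\big],\label{step1}\\
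\PP\Big(V(0)\ge12\log(1/\tau),\ \inf_{s\le\tau}V(s)<V(0)/2\Big)\le C\tau^6.\label{step2}
\end{gather}
\end{lemma}

\begin{proof}
The function $f$ is in $C_b^{1,2}$ on $[0,\tau']\times\RR^d$ for each $\tau'<\tau$. Since $0\le f\le\theta$,
\begin{equation}\label{sub}
\cL(\lambda f)=\phi(\theta)\lambda f\ge\psi(\lambda f)\quad\text{for every constant }\lambda\in[0,1].
\end{equation}
Almost surely $X(s)P_{\tau-s}\to X(\tau)$ weakly as $s\uparrow\tau$. As $A$ is closed,
\begin{equation}\label{end}
\limsup_{s\uparrow\tau}\ip{X(s)}{f_s}\le\theta X(\tau)(A).
\end{equation}
Lemma \ref{laplace} with $g=0$ and Fatou's lemma now give \eqref{step1}.

For \eqref{step2}, condition on $X(0)$ and on the times and sizes of the large events. This determines $V(0)$, which we may assume to be at least $12\log(1/\tau)$. Let $Z=\lambda V$, with $\lambda\le1$ chosen so that $Z(0)=12\log(1/\tau)$.

At a large event of size $x$ we have $X(s)\ge(1-x)X(s-)$, while $J(s,\tau)$ is divided by $1-x$. So $Z$ does not decrease at such an event. Between large events, $X$ is a Fleming-Viot process for the restriction of $\La$ to $[0,1/12]$. The branching mechanism $\psi_*$ of this restriction satisfies $\psi_*\le\psi$. As in the proof of Lemma \ref{ineq}, it also satisfies $\psi_*(-z)\le144|\La|e^{z/12}$ for $z\ge0$. By \eqref{mart} and Lemma \ref{ineq} for $\psi_*$, together with \eqref{sub}, the process
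\[
e^{-Z(t)}-144|\La|\int_0^te^{-11Z(s)/12}ds,\qquad0\le t<\tau,
\]
is a supermartingale under the conditional law.

Let $\sigma=\inf\{s:Z(s)<Z(0)/2\}$, and let $y(t)$ be the conditional expectation of $e^{-Z(t\wedge\sigma)}$. By Jensen's inequality,
\[
y(t)\le\bar y(t)\equiv\tau^{12}+144|\La|\int_0^ty(s)^{11/12}ds.
\]
Hence $(\bar y^{1/12})'\le12|\La|$, and $y(t)\le(1+12|\La|)^{12}\tau^{12}$ for $t<\tau$. On $\{\sigma<\tau\}$ we have $e^{-Z(\sigma)}\ge\tau^6$, so this event has conditional probability at most $(1+12|\La|)^{12}\tau^6$. By \eqref{end}, the endpoint $s=\tau$ does not lower the infimum.
\end{proof}

We call a sequence $(A_k,\tau_k,\theta_k)_{k\ge0}$ of nonempty closed sets and positive numbers a \emph{chain} if the following hold for all $k$.
\begin{itemize}
\item[(C1)] $\tau_k^2\le\tau_{k+1}\le\tau_k$, $\ S\equiv\sum_i\tau_i\le1/4$, and $\lim_i\tau_i\log\theta_{i+1}=0$.
\item[(C2)] $\theta_{k+1}e^{-t\phi(\theta_{k+1})}P_t\one_{A_{k+1}}\ge4\theta_k\one_{A_k}$ for all $t\in[\tau_k,\tau_k+\tau_k^2]$.
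\end{itemize}
Write $S_k\equiv\tau_0+\cdots+\tau_{k-1}$.

\begin{lemma}\label{chain}
For any chain the following hold.

{\rm(i)} $\PP(X(S_k)(A_k)>0)\ge e^{-|\La|}\,\EE[1-e^{-\theta_0X(0)(A_0)}]$ for every $k$.

{\rm(ii)} Outside an event of probability at most $C\tau_0^2S^2$, the inequality
\begin{equation}\label{start}
\theta_0X(0)(A_0)J(0,1)\ge3\log(1/\tau_0)
\end{equation}
implies that $\lim_k\dist(\supp X(s),A_k)=0$ for all $s\in[S,S+\tau_0^2/2]$.
\end{lemma}

\begin{proof}
Part (i) follows by iterating \eqref{step1}, using (C2) and the Markov property.

For (ii), let $\rho_k$ be the largest integer power of $2$ not exceeding $\tau_k^2$. For $u\in[0,\rho_0)$ put
\[
t_k=t_k(u)=S_k+\rho_k\lfloor u/\rho_k\rfloor.
\]
Then $t_0=0$, $t_k\le1$ and $t_{k+1}-t_k\in[\tau_k,\tau_k+\tau_k^2]$. As $u$ varies, there are at most $\rho_0/\rho_{k+1}\le2\tau_0^2\tau_k^{-4}$ intervals $[t_k,t_{k+1}]$. Apply \eqref{step2} on each of them, with $A=A_{k+1}$ and $\theta=\theta_{k+1}$. The union of all the exceptional events has probability at most $C\tau_0^2\sum_k\tau_k^2\le C\tau_0^2S^2$. We work outside this union and assume \eqref{start}.

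We claim that for all $u$ and $k$,
\begin{equation}\label{ind}
\theta_kX(t_k)(A_k)J(t_k,1)\ge3\cdot2^k\log(1/\tau_0).
\end{equation}
For $k=0$ this is \eqref{start}. Suppose that it holds for $k$, and let $V(s)$, $s\in[t_k,t_{k+1}]$, be the process of Lemma \ref{step} for that interval. By (C2) and (C1),
\[
V(t_k)J(t_{k+1},1)\ge12\cdot2^k\log(1/\tau_0)\ge12\log(1/\tau_k).
\]
In particular $V(t_k)\ge12\log(1/(t_{k+1}-t_k))$. Hence
\begin{equation}\label{ind2}
V(s)J(t_{k+1},1)\ge3\cdot2^{k+1}\log(1/\tau_0)\quad\text{for all }s\in[t_k,t_{k+1}].
\end{equation}
Taking $s=t_{k+1}$ gives \eqref{ind} for $k+1$.

Now let $s\in[S,S+\tau_0^2/2]$. For large $k$ we have $u=s-S_k\in[0,\rho_0)$, and for this $u$ we have $t_k\le s\le t_{k+1}$. By \eqref{ind2}, $V(s)\ge1$. So there is $x\in\supp X(s)$ with
\[
\frac1{\theta_{k+1}}\le P_{t_{k+1}-s}\one_{A_{k+1}}(x)\le2d\exp\Big(-\frac{\dist(x,A_{k+1})^2}{4d\tau_k}\Big).
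\]
Thus $\dist(\supp X(s),A_{k+1})^2\le4d\tau_k\log(2d\theta_{k+1})$, which tends to $0$ by (C1).
\end{proof}

\subsection{Lower bounds for the ancestry process}
We now build a chain that covers almost the distance $h_\ga(\ep)$ in time $\ep$. Informally, when the subpopulation has mass $e^{-w}$ we keep those members that move at speed $F_c(w)$. Then $w$ increases at rate $F_c^2/2$ through this selection and at rate $a$ through resampling. The two integrals in \eqref{h1} are the time spent and the distance covered.

\begin{lemma}\label{build}
Suppose that Condition S holds, and let $\delta\in(0,1/4)$ and $\ga\in[-1/2,1]$. For all small $\ep$ there is a chain in $\RR$ with $A_k=[b_k,\infty)$ and
\begin{gather*}
S=\ep,\qquad\tau_0\ge\delta\ep,\qquad\theta_0=\ep^\ga/10,\\
b_0=-\sqrt\ep,\qquad\lim_kb_k>(1-2\delta)h_\ga(\ep).
\end{gather*}
\end{lemma}

\begin{proof}
Fix $M\ge6$ with $\delta M/2-\sqrt{2M}-2\ge\log4$. Let $c=c_\ga(\ep)$ and $b_1=b_0$. For $k\ge1$ put $w_k=-\ga\ell+(k-1)M$ and
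\[
\theta_k=e^{w_k},\qquad\tau_k=\frac{(1-\delta)M}{Q_c(w_{k+1})},\qquad b_{k+1}=b_k+F_c(w_{k+1})\tau_k.
\]
By monotonicity and \eqref{h1}, $\sum_{k\ge1}\tau_k\le(1-\delta)\ep$. Set $\tau_0=\ep-\sum_{k\ge1}\tau_k\ge\delta\ep$. Similarly,
\[
\lim_kb_k-b_0\ge(1-\delta)\int_{w_2}^\infty\frac{dw}{F_c(w)-c}\ge(1-\delta)\Big(h_\ga(\ep)-\frac Mc\Big).
\]
By \eqref{h2}, both $M/c$ and $\sqrt\ep$ are $o(h_\ga(\ep))$. This gives the bound on $\lim_kb_k$.

We check (C1). By \eqref{a}, $Q_c(w+M)\le e^MQ_c(w)$. So $\tau_k\ge\tau_{k+1}\ge e^{-M}\tau_k\ge\tau_k^2$ for $k\ge1$ and small $\ep$. By \eqref{a} and \eqref{h2},
\[
\frac{2\ell}{5\ep}\le Q_c(w_2)\le2\ep^{-2}+2|\La|e^M\ep^{-1/2}\le3\ep^{-2},
\]
whence $\tau_0^2\le\ep^2\le\tau_1\le\delta\ep\le\tau_0$. Condition S gives $w/\sqrt{a(w)}\le2\int_{w/2}^wdu/\sqrt{a(u)}\to0$ as $w\to\infty$. Since $\tau_k\le M/a(w_{k+1})$, we get $\tau_k\log\theta_{k+1}\to0$.

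Condition (C2) holds for $k=0$ because $\theta_1=10\theta_0$, $P_t\one_{A_1}\ge1/2$ on $A_0$, and $t\phi(\theta_1)\le|\La|\sqrt\ep$. For $k\ge1$ put $y=F_c(w_{k+1})\sqrt{\tau_k}\le\sqrt{2M}$. For $t\in[\tau_k,\tau_k+\tau_k^2]$ and $x\in A_k$,
\[
P_t\one_{A_{k+1}}(x)\ge\int_y^{y+1}\frac{e^{-z^2/2}}{\sqrt{2\pi}}dz\ge e^{-y^2/2-\sqrt{2M}-2}
\]
and
\[
t\phi(\theta_{k+1})+y^2/2\le(1+\tau_k)\tau_kQ_c(w_{k+1})\le(1-\delta/2)M.
\]
Since $\theta_{k+1}=e^M\theta_k$, the choice of $M$ yields (C2).
\end{proof}

To treat all starting times at once we use an auxiliary system. Fix a unit vector $v$. Given $r\ge0$ and $\rho>0$, put
\begin{align*}
O_i&\equiv\sup_{(r-\rho)^+\le t\le r}|X_i(r)-X_{i,r}(t)|,\\
Y_j^r(s)&\equiv-O_{L_j^{r+s}(r)}+v\cdot\big(X_j(r+s)-X_{j,r+s}(r)\big),\qquad s\ge0.
\end{align*}
The sequence $(O_i)$ is exchangeable, because the coalescent recovered at time $r$ is, and it is independent of the noise after time $r$. Hence $(Y_j^r)$ is a lookdown system in $\RR$. Let $Y^r$ be its Fleming-Viot process. By the triangle inequality and Lemma \ref{supp},
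\begin{equation}\label{HY}
H(t,r+s)\ge\sup\supp Y^r(s)\quad\text{for all }t\in[(r-\rho)^+,r]\text{ and }s\ge0.
\end{equation}

\begin{proof}[{\bf Proof of Theorems \ref{global} and \ref{local}: lower bounds}]
Fix $\delta\in(0,1/4)$. For large $n$ let $\ep=1/n$, $\rho=4\ep^2$ and $I_n=[\frac1{n-1},\frac1{n-2}]$. Every $\ep'\in I_n$ satisfies $\ep^2\le\ep'-\ep\le3\ep^2$ and, by Lemma \ref{hlem},
\begin{equation}\label{interp}
h_{\ga-\delta}(\ep)\ge\frac{1-2/n}{1+3\delta}\,h_\ga(\ep'),\qquad\ga=0,1.
\end{equation}
With $A_0=[-\sqrt\ep,\infty)$, Markov's inequality and the reflection principle give
\begin{equation}\label{calm}
\PP\big(Y^r(0)(A_0)<1/2\big)\le2\PP(O_1>\sqrt\ep)\le8de^{-n/(8d)}.
\end{equation}

We first prove the bound for Theorem \ref{local}. Take the chain of Lemma \ref{build} with $\ga=-\delta$. Apply Lemma \ref{chain}(ii) and \eqref{calm} to $Y^r$ for every $r$ in the grid $(\tau_0^2/2)\ZZ\cap[0,T+1]$. The grid has $O(\tau_0^{-2})$ points and $\tau_0\ge\delta/n$, so the exceptional events have total probability $O(n^{-2})$. Almost surely none of them occurs for large $n$. Then \eqref{start} also holds for all these $Y^r$ when $n$ is large, since its left hand side is at least $n^\delta J(0,T+2)/20$ and its right hand side is at most $3\log(n/\delta)$. Therefore
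\[
\sup\supp Y^r(s)\ge(1-2\delta)h_{-\delta}(\ep)
\]
for all grid points $r$ and all $s\in[\ep,\ep+\tau_0^2/2]$.

Given $t\in[0,T]$ and $\ep'\in I_n$, let $r$ be the last grid point not exceeding $t+\ep'-\ep$. Then $t\le r\le t+\rho$, and $s=t+\ep'-r$ lies in $[\ep,\ep+\tau_0^2/2]$. By \eqref{HY}, $H(t,t+\ep')\ge(1-2\delta)h_{-\delta}(\ep)$. Using \eqref{interp} and letting $\delta\downarrow0$ along a sequence, we obtain
\[
\liminf_{\ep'\downarrow0}\inf_{0\le t\le T}\frac{H(t,t+\ep')}{h_0(\ep')}\ge1.
\]
As $T$ is arbitrary, this gives all three lower bounds in Theorem \ref{local}.

For Theorem \ref{global}, take the chain with $\ga=1-\delta$. Choose $k=k(n)$ so large that $S_k\ge\ep-\ep^2$ and $b_k\ge(1-2\delta)h_{1-\delta}(\ep)$. By Lemma \ref{chain}(i) and \eqref{calm},
\[
\PP\big(Y^r(S_k)(A_k)>0\big)\ge C^{-1}n^{\delta-1}.
\]
This event depends only on the birth events and Brownian increments in $[r-\rho,r+\ep]$. So the events for $r=2i\ep$, $1\le i\le nT/2$, are independent. The probability that none of them occurs is at most $\exp(-C^{-1}n^{\delta-1}\lfloor nT/2\rfloor)$, which is summable in $n$.

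Suppose that the event occurs for $r$, and let $\ep'\in I_n$. Then $t=r+S_k-\ep'$ lies in $[r-\rho,r]\subseteq[0,T]$, and \eqref{HY} gives $H(t,t+\ep')\ge(1-2\delta)h_{1-\delta}(\ep)$. We conclude by the Borel-Cantelli lemma and \eqref{interp}, letting $\delta\downarrow0$.
\end{proof}

\subsection{Compactness and instantaneous propagation of the support}

\begin{proof}[{\bf Proof of Theorem \ref{dich}}]
(i) By Theorem \ref{global} and the triangle inequality for $H$, almost surely $\sup_{t\le T}H(0,t)<\infty$ for every $T$. Since \eqref{cdi} holds, the particles alive at a rational time $s>0$ have finitely many ancestors at time $0$. These include the ancestors of all later particles. Hence $\{X_j(t):j\ge1,\ s\le t\le T\}$ is bounded. If $\supp X(0)$ is compact, this set is also bounded for $s=0$. Now apply Lemma \ref{supp}.

(ii) Fix $y\in\RR^d$, $0<\eta<R$ and $T>0$. By scaling, there is $p=p(d)>0$ such that $P_t\one_B(x)\ge p$ whenever $t\in[\tau,2\tau]$ and $B$ is a ball of radius $\sqrt\tau$ centered within $2\sqrt\tau$ of $x$. Choose $M$ with $pe^{M-2}\ge4$. For large $n$ put
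\[
\theta_k=e^{M(n+k)},\qquad\tau_k=\frac1{\phi(\theta_{k+1})+(n+k)^2},\qquad A_k=\BB(y,R_k),
\]
where $R_0=R$ and $R_{k+1}=(R_k-\sqrt{\tau_k})\vee\eta$.

This is a chain. Indeed, $S\le1/(n-1)$, $\tau_k\ge\tau_{k+1}\ge e^{-M}\tau_k\ge\tau_k^2$ and $\tau_k\log\theta_{k+1}\to0$, so (C1) holds. For $x\in A_k$, the set $A_{k+1}$ contains a ball of radius $\sqrt{\tau_k}\le\eta$ centered within $2\sqrt{\tau_k}$ of $x$. Since $t\phi(\theta_{k+1})\le2$ for $t\le2\tau_k$, (C2) follows from the choice of $M$.

As Condition S fails, Cauchy's condensation test gives $\sum_i2^i/\sqrt{a(M2^i)}=\infty$. This series still diverges when its terms are truncated at $1$. By the same test, $\sum_k\min\{a(Mk)^{-1/2},1/k\}=\infty$. Hence $\sum_k\sqrt{\tau_k}=\infty$, and $A_k=\BB(y,\eta)$ for all large $k$.

Apply Lemma \ref{chain}(ii) to $X(r+\cdot)$ for each $r\in(\tau_0^2/2)\ZZ\cap[0,T]$. The exceptional events have total probability $O(n^{-2})$, so almost surely none occurs for large $n$. Consider the event
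\[
\Omega_R=\Big\{\inf_{r\le T}X(r)(\BB(y,R))\ge1/2\Big\}.
\]
On $\Omega_R$ the left hand side of \eqref{start} is at least $e^{Mn}J(0,T+1)/2$ for every $r$, while the right hand side is $O(n)$ by \eqref{a}. So on $\Omega_R$, for all large $n$, $\supp X(t)$ meets $\BB(y,\eta)$ for every $t\in[S,T]$. Letting $n\to\infty$ extends this to every $t\in(0,T]$.

The path $X$ is c\`adl\`ag, so $\{X(r):r\le T\}$ is tight and $\PP(\Omega_R)\to1$ as $R\to\infty$. Letting $y$, $\eta$ and $T$ range over rational values shows that almost surely $\supp X(t)=\RR^d$ for all $t>0$.

Finally, apply this conclusion in dimension one to $Y^r$, with $\rho=r$, for every rational $r>0$. By \eqref{HY}, $H(t,s)=\infty$ whenever $t\le r<s$ for such an $r$, that is, whenever $t<s$.
\end{proof}

\subsection{Asymptotics of the modulus functions}

\begin{proof}[{\bf Proof of Proposition \ref{log}}]
Here $a(w)\sim w^\kappa$ as $w\to\infty$, so Condition S holds exactly when $\kappa>2$. The first assertion follows from Theorem \ref{dich}. For $\kappa>2$, the substitution $w=(c^2/2)^{1/\kappa}y$ gives
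\[
D_c(0)\sim2^{-1/\kappa}c^{2/\kappa-1}\int_0^\infty\frac{dy}{1+\sqrt{1+y^\kappa}}\quad\text{as }c\to\infty.
\]
Since $c_0(\ep)\to\infty$, the function $h_0(\ep)$ is asymptotic to the minimum over $c$ of $c\ep$ plus the right hand side. That minimum is $C_\kappa\ep^{(\kappa-2)/(2\kappa-2)}$. By \eqref{h2} and \eqref{h3}, $h_1(\ep)-h_0(\ep)=O(\sqrt{\ep\ell})$, which is of smaller order.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{index}}]
Let $\ga\in\{0,1\}$ and suppose that $\underline\beta>1$. If $0<\alpha<\underline\beta-1$, then $a(w)\ge e^{\alpha w}$ for large $w$, so Condition S holds. Splitting the integral at $\ell/\alpha$ gives
\[
D_c(-\ga\ell)\le\frac{(\ga+1/\alpha)\ell}{2c}+\frac{2\sqrt\ep}\alpha.
\]
Thus $h_\ga(\ep)\le(1+o(1))\sqrt{2(\ga+1/\alpha)\ep\ell}$, and Theorem \ref{global} yields \eqref{old} with the stated constant.

If instead $\alpha>\overline\beta-1$ and $c=c_\ga(\ep)$, then $a(w)\le1/\ep=o(c^2)$ for $w\le\ell/\alpha$, by \eqref{h2}. Hence
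\[
h_\ga(\ep)\ge c\ep+(1-o(1))\frac{(\ga+1/\alpha)\ell}{2c}\ge(1-o(1))\sqrt{2(\ga+1/\alpha)\ep\ell}.
\]
This proves the asymptotic formula when $\underline\beta=\overline\beta$.

Conversely, assume \eqref{old}. By Theorems \ref{dich} and \ref{global}, Condition S holds and $h_0(\ep)\le h_1(\ep)\le K\sqrt{\ep\ell}$ for some $K>0$ and all small $\ep$. With $c=c_0(\ep)$ we get $c\le K\sqrt{\ell/\ep}$ and $w/F_c(w)\le D_c(0)\le K\sqrt{\ep\ell}$ for all $w>0$. For $w=4K^2\ell$ this gives
\[
2c+\sqrt{2a(w)}\ge F_c(w)\ge4K\sqrt{\ell/\ep}.
\]
So $a(4K^2\ell)\ge2K^2\ell e^\ell$ for all large $\ell$, and $\underline\beta\ge1+1/(4K^2)$.
\end{proof}

\subsection{Hitting probabilities and Hausdorff dimensions}

\begin{proof}[{\bf Proof of Theorem \ref{hit}}]
First let $A$ be open. Choose smooth nonnegative functions $f$ and $g$, bounded together with their derivatives, such that $\{f>0\}=A$ and $\{g>0\}=(s,T)\times A$. Put
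\[
N=\ip{X(T)}f+\int_0^T\ip{X(t)}{g_t}dt,
\]
and define $\widetilde N$ from $\widetilde X$ in the same way. By right continuity, $N>0$ if and only if $\cR(I)$ meets $A$, and likewise for $\widetilde N$.

For $\theta>0$ we have $\EE e^{-\theta\widetilde N}=e^{-\ip\mu{u_0}}$, where $u$ is the bounded nonnegative solution of the log-Laplace equation
\[
\cL u+\theta g=\psi(u),\qquad u_T=\theta f;
\]
see Li \cite[Chapter 5]{Li}. Since $\psi$, $f$ and $g$ are smooth, $u\in C_b^{1,2}$. Both parts of Lemma \ref{laplace} apply and give
\[
e^{-|\La|T}\EE[1-e^{-\theta\widetilde N}]\le\EE[1-e^{-\theta N}]\le e^{|\La|T}\EE[1-e^{-\theta\widetilde N}].
\]
Letting $\theta\to\infty$ proves the theorem for open sets. A closed set meets a compact set $A$ if and only if it meets the open $1/n$-neighborhood of $A$ for every $n$. So the theorem extends to compact sets, and then to their increasing unions.
\end{proof}

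\begin{proof}[{\bf Proof of Corollary \ref{dim}}]
Let $I=\{T\}$ or $I=[s,T]$, and let $D$ be the claimed dimension. Duquesne and Le Gall \cite[Section 6]{DLG} proved that if $\underline\beta>1$, then $\dim\widetilde\cR(I)=D$ almost surely on $\{\widetilde X(T)\ne0\}$. Apply this to the sum of $\widetilde X$ and an independent copy, on the event that the copy survives to time $T$. It follows that $\dim\widetilde\cR(I)\le D$ almost surely.

We transfer these facts by the intersection method of Hawkes and Peres \cite{Peres}. For $0<\alpha<d$ there is a random compact subset of the unit cube, a fractal percolation, that almost surely misses any given closed subset of dimension less than $\alpha$, and meets with positive probability any given closed subset of dimension greater than $\alpha$; see \cite[Theorem 9.5]{MP}. Let $\Gamma$ be the union of countably many independent copies, infinitely many in each unit lattice cube, independent of $X$ and $\widetilde X$. Then $\Gamma$ is $\sigma$-compact. It almost surely misses a given closed set of dimension less than $\alpha$, and almost surely meets one of dimension greater than $\alpha$.

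Condition on $X(0)$ and $\Gamma$ and use Theorem \ref{hit}. If $\alpha>D$, then $\cR(I)$ misses $\Gamma$ almost surely, so $\dim\cR(I)\le\alpha$ almost surely. If $\alpha<D$, then
\[
\PP(\dim\cR(I)\ge\alpha)\ge\PP(\cR(I)\cap\Gamma\ne\emptyset)\ge e^{-|\La|T}\PP(\widetilde X(T)\ne0).
\]
Restart $X$ at time $T-\ep$ and replace $I$ with $I\cap[T-\ep/2,T]$. The lower bound becomes $e^{-|\La|\ep}\PP(\widetilde X(\ep)\ne0)$, where $\widetilde X$ has initial mass one. This tends to $1$ as $\ep\downarrow0$, so $\dim\cR(I)\ge\alpha$ almost surely.
\end{proof}

\end{document}
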